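\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}

\title[The spectrum of the quantum affine KZ equations]
{Parahoric resolutions and the spectrum of the quantum affine
Knizhnik-Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q=1$ the quantum affine Knizhnik-Zamolodchikov equations of an affine Hecke algebra module reduce to a family of commuting matrices, which generalize inhomogeneous XXZ transfer matrices. We study how their joint spectrum splits into irreducible algebraic branches, for all root systems and all Hecke algebra parameters. We prove, for arbitrary $q$, that every module in category $\cO$ of the double affine Hecke algebra has a finite resolution by modules induced from finite dimensional modules over parahoric subalgebras. It follows that every branch is an integral linear combination of the spectra of such induced modules. In type A the branches, taken up to central translations, are as numerous as the irreducible affine Hecke algebra modules, also at roots of unity. This fails for general root systems. We count the branches for regular and for nonresonant central characters, and determine exactly which principal series modules have simple and irreducible spectrum.
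\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cherednik \cite{C1} attached to every module $M$ over an affine Hecke algebra $H$ a compatible system of $q$-difference equations on a complex torus $T$, the quantum affine Knizhnik-Zamolodchikov (KZ) equations. For $q=1$ their coefficient matrices commute. In type A these matrices are special values of transfer matrices of inhomogeneous spin chains. Stokman \cite{S} related the equations to the Cherednik-Macdonald theory for all parameter values. He derived a first restriction on the solutions at $q=1$, and singled out this case for further study because of its role in spin chains and in the Razumov-Stroganov conjectures.

The joint eigenvalues at $q=1$ are algebraic functions on $T$. We call an orbit of eigenvalues under algebraic conjugation and Weyl group symmetry a \emph{branch}. The Razumov-Stroganov eigenvector \cite{DZ} is rational in the inhomogeneities because its eigenvalue is a branch of degree one. This raises the question where branches come from. Every composition factor of $M$ splits off a part of the spectrum. It is not clear a priori what else can make the spectrum split.

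We answer this question for all root systems and all values of the Hecke algebra parameters $k$. The double affine Hecke algebra contains finitely many \emph{parahoric} subalgebras $H^J$, indexed by the faces of an alcove, and $H$ is one of them. A finite dimensional module over any $H^J$ gives a system of quantum KZ type. Theorem \ref{main} says that the spectra of these systems generate the free abelian group on the branches. Thus every splitting of the spectrum is accounted for by the finite dimensional modules over the algebras $H^J$.

In type A the algebra $H$ alone suffices. For $k^2\neq1$ the number of branches with a given central character, up to central translations of $T$, equals the number of irreducible $H$-modules (Theorem \ref{typeA}). In general the other parahoric subalgebras are needed. For instance, there is an irreducible principal series module of type $E_8$ whose spectrum has six branches. This follows from Theorem \ref{extreme}, which counts the branches for regular and for nonresonant central characters. It yields a spectral counterpart of Kato's \cite{Ka} irreducibility criterion (Corollary \ref{criterion}).

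The main tool is Theorem \ref{resolution}, which holds for all $q$. It resolves any module in category $\cO$ by modules induced from \emph{finite dimensional} modules over the $H^J$. The complex is of the kind introduced by Deodhar \cite{D} and by Schneider and Stuhler \cite{SS}, and used for affine Hecke algebras by Opdam and Solleveld \cite{OS}. In its usual form its terms are induced from the whole module. The point here is to cut them down to finite dimensional subspaces without losing exactness. We do this by Serre vanishing on the toric variety of the Weyl chambers. The outcome resembles Moody's \cite{Mo} induction theorem for crossed products, and the method is related to the toric resolutions of Hanlon, Hicks and Lazarev \cite{HHL}.

The spectrum on a principal series module is a level set of the classical Ruijsenaars-Macdonald system (Proposition \ref{duality}). This is the known quantum-classical duality; see \cite{MTV,BLZZ,KPSZ} for type A, \cite{KSS} for the classical types, and \cite{Ob} for the underlying center of the double affine Hecke algebra. Our results therefore also describe the irreducible components of the special fibers of that system. For rational Cherednik algebras the analogous components give the cellular characters of Bonnaf\'e and Rouquier \cite{BR}.

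We do not obtain a closed formula for the number of branches in every case. Outside type A, for central characters that are both singular and resonant, we give generators but not the relations among them.\\

\noindent
{\bf Conventions}\\
We use the normalizations of \cite{S}. Modules are left modules over $\C$-algebras. The parameters $q$ and $k$ are arbitrary nonzero complex numbers, except that $q=1$ in Section \ref{spectrum}.

\section{Parahoric quantum affine KZ equations}

In this section we fix notations and define the parahoric subalgebras. For the facts recalled without proof see \cite{C2,M} and \cite[\S\S 2--3]{S}.

\subsection{The affine Weyl group}

Let $R_0$ be a reduced irreducible root system of rank $n$ in a Euclidean space $V_0$, with long roots of squared length $2$. Write $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, $\varphi$ for the highest root and $W_0$ for the Weyl group. Let $Q^\vee\subseteq P^\vee$ be the coroot and coweight lattices, and $\rho^\vee$ the half sum of the positive coroots.

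The affine roots are the functions $a=2(r+\alpha)/\|\alpha\|^2$ on $V_0$, with $r\in\mathbb{Z}$ and $\alpha\in R_0$. The simple ones are $a_0=1-\varphi$ and $a_i=\alpha_i^\vee$. Put $S=\{0,\ldots,n\}$ and $S_0=\{1,\ldots,n\}$. For $J\subseteq S$ let $W_J$ be generated by the simple reflections $s_j$ ($j\in J$). The extended affine Weyl group is
\[
W=W_0\ltimes\tau(P^\vee)=W_S\rtimes\Omega ,
\]
where $\tau(\lambda)$ is translation by $\lambda$ and $\Omega\simeq P^\vee/Q^\vee$ is the stabilizer of the alcove $\{a_j>0\ \forall j\}$. The group $\Omega$ permutes $S$ and fixes the barycenter $x_0$ of the alcove. Let $\Omega_J$ be the stabilizer of $J$ in $\Omega$. The Bruhat order on $W$ is denoted by $\leq$.

\subsection{The double affine Hecke algebra}

Fix a $W$-invariant function $a\mapsto k_a\in\C^\times$ on the affine roots, and write $k_j=k_{a_j}$. The extended affine Hecke algebra $H$ has basis $T_w$ ($w\in W$), and $(T_j-k_j)(T_j+k_j^{-1})=0$. Let $H_J$ be the span of the $T_w$ ($w\in W_J$), and put $H_0=H_{S_0}$. The Bernstein elements $Y^\lambda$ ($\lambda\in P^\vee$) span a Laurent polynomial ring $\C[Y]$, and $H=\C[Y]\otimes H_0=H_0\otimes\C[Y]$. Since $Y^\lambda$ is a product of factors $T_j^{\pm1}$ and $T_\omega$ along a reduced expression of $\tau(\lambda)$, we have
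\begin{equation}\label{triang}
Y^\lambda\in\sum_{w\leq\tau(\lambda)}\C T_w .
\end{equation}

Let $T=\mathrm{Hom}(P^\vee,\C^\times)$, with characters $e^\lambda$. Fix $q^{1/m}\in\C^\times$, where $m\langle P^\vee,P^\vee\rangle=\mathbb{Z}$. The group $W$ acts on $\C[T]$, with $\tau(\lambda)e^\mu=q^{-\langle\lambda,\mu\rangle}e^\mu$. For an affine root $a=r+\alpha^\vee$ put
\[
e^a=q^re^{\alpha^\vee},\qquad u_a=k_a^{-1}-k_ae^a,\qquad c_a=\frac{u_a}{1-e^a}.
\]
The double affine Hecke algebra is $\HH=\C[T]\otimes H$ with cross relations
\begin{equation}\label{cross}
T_jf=(s_jf)T_j+(c_{a_j}-k_j)(s_jf-f),\qquad T_\omega f=(\omega f)T_\omega .
\end{equation}
They imply that $\HH=H\otimes\C[T]$ and that $\C[T]T_w\subseteq\sum_{v\leq w}T_v\C[T]$. Inverting the nonzero elements of $\C[T]$ gives
\begin{equation}\label{loc}
\HH_{loc}\simeq\C(T)\#W,\qquad T_j\mapsto k_j+c_{a_j}(s_j-1),\quad T_\omega\mapsto\omega .
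\end{equation}

Cherednik's duality theorem states that $e^\lambda\mapsto Y^{-\lambda}$, $Y^\lambda\mapsto e^{-\lambda}$, $T_i\mapsto T_i$ ($i\in S_0$) defines an anti-involution $*$ of $\HH$; see \cite[\S 4.7]{M} and \cite{vM}. It holds for all parameters by specialization. By \eqref{cross} there is a second anti-involution $\iota$, fixing $\C[T]$ pointwise and sending $T_w$ to $T_{w^{-1}}$. Hence $\delta=*\circ\iota$ is an automorphism of $\HH$ with
\[
\delta(e^\lambda)=Y^{-\lambda},\qquad\delta(T_i)=T_i\quad(i\in S_0).
\]

\subsection{Parahoric induction}

For $J\subsetneq S$ let $A_J\subset\HH$ be the subalgebra generated by $\C[T]$, $H_J$ and the $T_\omega$ ($\omega\in\Omega_J$). Write $A=A_{S_0}=H_0\otimes\C[T]$.

\begin{defi}
The algebras $H^J=\delta(A_J)$ ($J\subsetneq S$) are the parahoric subalgebras of $\HH$.
\end{defi}

Each $H^J$ contains $\C[Y]$ and is finite over it, and $H^{S_0}=H$.

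Let $\cO$ be the category of finitely generated $\HH$-modules on which $\C[Y]$ acts locally finitely. Each $E\in\cO$ is a quotient of $\HH\otimes_HM=\C[T]\otimes M$ for some finite dimensional $H$-module $M$. So
\[
E_{loc}=\C(T)\otimes_{\C[T]}E
\]
is a finite dimensional $\C(T)$-vector space. By \eqref{loc} it carries a semilinear $W$-action. The functor $E\mapsto E_{loc}$ is exact.

For $E=\HH\otimes_HM$ the element $w\in W$ acts on $\C(T)\otimes M$ as $C_w\cdot(w\otimes1)$, where
\begin{equation}\label{cocycle}
C_{ww'}=C_w\,w(C_{w'}),\qquad
C_{s_j}=\frac{T_j^{-1}-e^{a_j}T_j}{k_j^{-1}-k_je^{a_j}},\qquad C_\omega=T_\omega .
\end{equation}
The $C_{\tau(\lambda)}$ are the coefficient matrices of the quantum affine KZ equations of $M$. More generally, for a finite dimensional $H^J$-module $N$ we call $(\HH\otimes_{H^J}N)_{loc}$ the \emph{parahoric quantum affine KZ system} of $N$.

\section{The resolution}

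In this section we resolve the modules in $\cO$. We mostly work with their pullbacks along $\delta$. These are the finitely generated $\HH$-modules on which $\C[T]$ acts locally finitely.

\subsection{The complex of a subspace}

For $J\subseteq S$ let $o_J$ be the top exterior power of $\C^{S\setminus J}$. Let $U$ be a subspace of an $\HH$-module, and put $U_J=H_JU$. Define a complex $C_\bullet(U)$ by
\[
C_i(U)=\bigoplus_{\#(S\setminus J)=i+1}\bigl(H_S\otimes_{H_J}U_J\bigr)\otimes o_J,\qquad -1\leq i\leq n.
\]
The component of the differential from $J$ to $J\cup\{j\}$ is the natural map, tensored with contraction by the $j$th coordinate function. Note that $C_{-1}(U)=H_SU$.

Suppose that $U$ is stable under $A_\emptyset=\C[T]\#\Omega$. Then $U_J$ is stable under $A_J$, and
\[
H_S\otimes_{H_J}U_J=H_S\C[T]\otimes_{H_J\C[T]}U_J .
\]
The group $\Omega$ acts diagonally on the complex. So $C_\bullet(U)$ is a complex of $\HH$-modules, $C_{-1}(U)=\HH U$, and
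\begin{equation}\label{terms}
C_i(U)\simeq\bigoplus_J\HH\otimes_{A_J}(U_J\otimes o_J)\qquad(i\geq0).
\end{equation}
Here $J$ runs through representatives of the $\Omega$-orbits of subsets with $n-i$ elements, and $o_J$ is viewed as a character of $\Omega_J$.

\subsection{Induced modules}

For a finite dimensional $A$-module $M$ put
\[
P=P(M)=\HH\otimes_AM=H\otimes_{H_0}M=\C[Y]\otimes M .
\]
For $\cL\subseteq P^\vee$ write $P[\cL]=\bigoplus_{\lambda\in\cL}Y^\lambda\otimes M$. We call a finite set $\cL$ a \emph{lower set} if $\{w\in W\mid w(0)\in\cL\}$ is closed downwards in the Bruhat order.

\begin{lem}\label{lower}
Let $\cL$ be a lower set.
\begin{enumerate}
\item[{\bf (i)}] $P[\cL]=\sum_{w(0)\in\cL}T_w\otimes M$, and this space is stable under $\C[T]$.
\item[{\bf (ii)}] $H_JP[\cL]=P[W_J\cL]$ for $J\subsetneq S$, and $T_\omega P[\cL]=P[\omega\cL]$ for $\omega\in\Omega$.
\item[{\bf (iii)}] The complex $C_\bullet(P[\cL])$ is exact.
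\end{enumerate}
\end{lem}

\begin{proof}
{\bf (i)} By \eqref{triang} the span of the $Y^\lambda H_0$ ($\lambda\in\cL$) lies in the span of the $T_w$ with $w(0)\in\cL$. The two spans have the same dimension, so they are equal. Stability under $\C[T]$ follows from \eqref{cross}.

{\bf (ii)} The space $H_JT_w$ is spanned by the $T_v$ with $v\in W_Jw$. Hence for all $J\subseteq S$,
\begin{equation}\label{orbit}
H_JP[\cL]=\sum_{w(0)\in W_J\cL}T_w\otimes M .
\end{equation}
For $J\subsetneq S$ the set $W_J\cL$ is a lower set by the subword property, so {\bf (i)} applies to it. The statement for $\omega$ follows in the same way.

{\bf (iii)} We use induction on $\#\cL$, the empty set being trivial. Choose $\lambda\in\cL$ such that $\cL'=\cL\setminus\{\lambda\}$ is a lower set. It suffices to show that $C_\bullet(P[\cL])/C_\bullet(P[\cL'])$ is exact. Put
\[
D=\{j\in S\mid a_j(\lambda)<0\},\qquad Z=\{j\in S\mid a_j(\lambda)=0\}.
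\]
Let $v\in W$ be the shortest element with $v(0)=\lambda$. For $j\in Z$ we have $s_jv=vs_i$ for some $i\in S_0$, by Deodhar's lemma \cite[Lemma 2.1]{D}. So $M_\lambda=T_v\otimes M$ is an $H_Z$-module.

If $J$ meets $D$ then $\lambda\in W_J\cL'$, and $H_JP[\cL]=H_JP[\cL']$. If $J\cap D=\emptyset$ then $v$ is the shortest element of $W_JvW_0$. In that case $W_J\lambda$ does not meet $\cL'$, and the stabilizer of $\lambda$ in $W_J$ is $W_{J\cap Z}$. Now \eqref{orbit} gives
\[
H_JP[\cL]/H_JP[\cL']\simeq H_J\otimes_{H_{J\cap Z}}M_\lambda .
\]
The quotient complex therefore has the terms
\[
\bigl(H_S\otimes_{H_{J\cap Z}}M_\lambda\bigr)\otimes o_J,\qquad J\subseteq S\setminus D,
\]
with the natural maps between them. A positive linear combination of the $a_j$ is the constant function $1$, so there is an index $l\notin D\cup Z$. For $l\notin J$ the component of the differential from $J$ to $J\cup\{l\}$ is an isomorphism. The quotient complex is thus the cone of an isomorphism, hence exact.
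\end{proof}

\subsection{Permutohedra}

For dominant $\mu\in V_0$ let $\Pi_\mu$ be the convex hull of $W_0\mu$. It is cut out by the inequalities $\langle y,w\varpi_i\rangle\leq\langle\mu,\varpi_i\rangle$ ($w\in W_0$, $i\in S_0$), and $\Pi_{\mu+\nu}=\Pi_\mu+\Pi_\nu$. We say that a statement holds for \emph{deep} $\mu$ if it holds whenever all $\langle\mu,\alpha_i\rangle$ are large enough.

We call a polytope \emph{admissible} if its support function is linear on every Weyl chamber. The $\Pi_\mu$ are admissible. So is the convex hull $Q_J$ of $W_Jx_0$ ($J\subsetneq S$), because the mirrors of $W_J$ are parallel to mirrors of $W_0$.

\begin{lem}\label{polytope}
{\bf (i)} If $x$ lies in the closed alcove, then $(x+\Pi_\mu)\cap P^\vee$ is a lower set.\\
{\bf (ii)} For deep $\mu$ we have $Q_J+\Pi_\mu=W_J(x_0+\Pi_\mu)$.
\end{lem}

\begin{proof}
{\bf (i)} Let $y=w(0)\in x+\Pi_\mu$. Suppose that $s_aw<w$ for a positive affine root $a$ with gradient $\alpha^\vee$. Then $a(y)\leq0\leq a(x)$. Hence $s_ay-x$ lies on the segment from $y-x$ to $s_\alpha(y-x)$, which is contained in $\Pi_\mu$.

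{\bf (ii)} We show for any admissible $Q$ that each $y\in Q+\Pi_\mu$ lies in $v+\Pi_\mu$ for some vertex $v$ of $Q$. After applying an element of $W_0$ we may assume that $y$ is dominant. Let $v$ be the vertex on which all dominant functionals are maximal. Then $\langle y-v,\varpi_i\rangle\leq\langle\mu,\varpi_i\rangle$.

Let $\varpi\in W_0\varpi_i$ be different from $\varpi_i$. Then $\varpi_i-\alpha_i-\varpi$ is a sum of positive roots, and $\varpi_i-\frac12\alpha_i$ is dominant. Therefore
\[
\langle y,\varpi\rangle\leq\langle y,\varpi_i-\tfrac12\alpha_i\rangle\leq\langle v+\mu,\varpi_i-\tfrac12\alpha_i\rangle .
\]
This gives $\langle y-v,\varpi\rangle\leq\langle\mu,\varpi_i\rangle$ as soon as $\langle\mu,\alpha_i\rangle$ exceeds a constant depending only on $Q$.
\end{proof}

\begin{cor}\label{rank}
Let $N$ be a finite dimensional $H^J$-module. Then $\HH\otimes_{H^J}N$ lies in $\cO$, and
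\[
\dim_{\C(T)}(\HH\otimes_{H^J}N)_{loc}=\frac{\#W_0}{\#W_J\,\#\Omega_J}\,\dim N .
\]
\end{cor}

\begin{proof}
Pull back along $\delta$ and put $E=\HH\otimes_{A_J}N$. It is a quotient of $P(H_0N)$, on which $\C[T]$ acts locally finitely by Lemmas \ref{lower}{\bf (i)} and \ref{polytope}{\bf (i)}.

We need the rank of $E$ over $\delta^{-1}(\C[T])=\iota(\C[Y])$. Let $\cL_r=\Pi_{r\rho^\vee}\cap P^\vee$, and let $H[r]$ be the span of the $T_w$ with $w(0)\in\cL_r$. By \eqref{triang} and a dimension count, $H[r]=\sum_{\lambda\in\cL_r}H_0Y^\lambda$. As $H[r]$ is $\iota$-stable, it also equals $\sum_{\lambda\in\cL_r}\iota(Y^\lambda)H_0$. So the rank is the limit of $\dim(H[r]N)/\#\cL_r$. Now $\dim(H[r]N)$ is $\dim N$ times the number of cosets $wW_J\Omega_J$ that meet $\{w\mid w(0)\in\cL_r\}$. This number is asymptotic to $\#W_0\,\#\cL_r/(\#W_J\,\#\Omega_J)$.
\end{proof}

\subsection{Sheaves on the toric variety}

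Choose a positive integer $d$ such that $\Lambda=\frac1dQ^\vee$ contains $P^\vee$ and $x_0$. We regard $\C[Y]$ as a subring of the group algebra $\C[\Lambda]$, whose basis we also write as $Y^\lambda$. Let $\Lambda_-$ be the monoid generated by the $-\alpha_i^\vee/d$. The charts
\[
X_w=\mathrm{Spec}\,\C[w\Lambda_-]\qquad(w\in W_0)
\]
glue to a smooth projective toric variety $X$.

An admissible polytope $\Pi$ with vertices in $\Lambda$ defines a line bundle $\cO_X(\Pi)$. It is generated on $X_w$ by $Y^{v_w}$, where $v_w$ is the vertex belonging to the $w$th chamber. Its global sections are spanned by the $Y^\lambda$ with $\lambda\in\Pi\cap\Lambda$. Minkowski sum corresponds to tensor product, and $\cO_X(\Pi_{\rho^\vee})$ is ample. All spaces of sections below are graded by $\Lambda/P^\vee$. We write $\Gamma_0$ for global sections of degree zero.

A \emph{framed module} is a finite direct sum $P=\bigoplus_iP(M_i)$ together with dominant elements $\mu_i\in\Lambda$. It determines the vector bundle
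\[
\cP=\bigoplus_i\cO_X(\Pi_{\mu_i})^{-1}\otimes M_i ,
\]
whose sections over the open torus form $\C[\Lambda]\otimes_{\C[Y]}P$. For $Q=\{0\}$ or $Q=Q_J$, and for deep $\mu\in\Lambda$,
\begin{equation}\label{sections}
\Gamma_0\bigl(\cP(Q+\Pi_\mu)\bigr)=\bigoplus_iP(M_i)\bigl[(Q+\Pi_{\mu-\mu_i})\cap P^\vee\bigr].
\end{equation}
For an $\HH$-submodule $K\subseteq P$ let $\cK\subseteq\cP$ be the coherent subsheaf whose sections on each $X_w$ are those lying in $\C[\Lambda]\otimes_{\C[Y]}K$. Then $\Gamma_0(\cK(\Pi))=K\cap\Gamma_0(\cP(\Pi))$.

\begin{lem}\label{cover}
There are a framed module $P'$ and a surjective $\HH$-linear map $P'\to K$ which extends to a surjection of sheaves $\cP'\to\cK$.
\end{lem}

\begin{proof}
For deep $\mu\in\Lambda$ put $K_\mu=\Gamma_0(\cK(\Pi_\mu))$. The sets $\Pi_{\mu-\mu_i}\cap P^\vee$ are $W_0$-stable lower sets. By \eqref{sections} and Lemma \ref{lower}, $K_\mu$ is a finite dimensional $A$-submodule of $K$. The resulting $\HH$-linear map $P(K_\mu)\to K$ extends to a map of sheaves
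\begin{equation}\label{evaluation}
\cO_X(\Pi_\mu)^{-1}\otimes K_\mu\to\cK .
\end{equation}
Since $X$ is Noetherian, it suffices to show that the images of all the maps \eqref{evaluation} generate $\cK$.

Let $\sigma$ be a homogeneous section of $\cK$ on $X_w$. For every $\nu$ in a suitable coset of $P^\vee$ in $\Lambda$ we have $Y^\nu\sigma\in K$. Take $\nu=w\mu$ with $\mu$ deep. The exponents in the $i$th component of $Y^\nu\sigma$ are of the form $w(\mu-\mu_i+\beta)$, where $\beta$ runs through a finite subset of $\Lambda_-$ that does not depend on $\mu$. For deep $\mu$ they lie in $\Pi_{\mu-\mu_i}$. So $Y^\nu\sigma\in K_\mu$. As $Y^{-\nu}$ generates $\cO_X(\Pi_\mu)^{-1}$ on $X_w$, the section $\sigma$ lies in the image of \eqref{evaluation}.
\end{proof}

\subsection{The resolution theorem}

\begin{thm}\label{resolution}
Let $E\in\cO$. There are finite dimensional $H^J$-submodules $E_J\subseteq E$ ($J\subsetneq S$) and an exact sequence of $\HH$-modules
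\[
0\to C_n\to\cdots\to C_0\to E\to0,\qquad C_i=\bigoplus_J\HH\otimes_{H^J}(E_J\otimes o_J),
\]
where $J$ runs through representatives of the $\Omega$-orbits of subsets of $S$ with $n-i$ elements.
\end{thm}

\begin{proof}
Pull $E$ back along $\delta$. By \eqref{terms} we have to find a finite dimensional $A_\emptyset$-submodule $V\subseteq E$ which generates $E$ and for which $C_\bullet(V)$ is exact.

Choose a surjection $P_0\to E$ from a framed module. Put $K_{-1}=E$ and let $K_0$ be the kernel. Repeated use of Lemma \ref{cover} gives, for $1\leq l\leq n+2$, framed modules $P_l$ and exact sequences
\[
0\to K_l\to P_l\to K_{l-1}\to0,\qquad 0\to\cK_l\to\cP_l\to\cK_{l-1}\to0 .
\]
The kernel in the second sequence is the sheaf attached to $K_l$, because $\cP_{l-1}$ is torsion free.

Choose an integer $r$ so large that $\mu=r\rho^\vee$ has the following two properties. First, for every framing element $\mu_i$ of every $P_l$, the difference $\mu-\mu_i$ is deep enough for Lemma \ref{polytope}{\bf (ii)}, and $0\in x_0+\Pi_{\mu-\mu_i}$. Second, the first cohomology of $\cK_l(Q_J+\Pi_\mu)$ vanishes for all $l$ and all $J\subsetneq S$. The second property holds for large $r$ by Serre's theorem. Put
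\[
U^l=\Gamma_0\bigl(\cP_l(x_0+\Pi_\mu)\bigr)\subseteq P_l .
\]
By \eqref{sections} and Lemmas \ref{lower} and \ref{polytope}, the space $U^l$ is $A_\emptyset$-stable, the complex $C_\bullet(U^l)$ is exact, $H_SU^l=P_l$, and
\[
H_JU^l=\Gamma_0\bigl(\cP_l(Q_J+\Pi_\mu)\bigr)\qquad(J\subsetneq S).
\]

Let $V^l$ be the image of $U^l$ in $K_{l-1}$. For $0\leq l\leq n+1$, the vanishing of cohomology gives
\[
H_JV^{l+1}=K_l\cap H_JU^l\qquad(J\subsetneq S).
\]
The same equality holds for $J=S$, where both sides are $K_l$. Since $H_S$ is free over $H_J$, we obtain exact sequences of complexes
\[
0\to C_\bullet(V^{l+1})\to C_\bullet(U^l)\to C_\bullet(V^l)\to0 .
\]
The middle complexes are exact. So the homology of $C_\bullet(V^0)$ in degree $i\leq n$ equals that of $C_\bullet(V^{n+2})$ in degree $i-n-2\leq-2$, which is zero. Take $V=V^0$.
\end{proof}

Every $\HH_{loc}$-subquotient of $E_{loc}$ is the localization of a subquotient of $E$. This gives the following consequence.

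\begin{cor}
Every $W$-equivariant subquotient over $\C(T)$ of the quantum affine KZ system of a finite dimensional $H$-module has a resolution of length at most $n$ by finite direct sums of parahoric quantum affine KZ systems.
\end{cor}

\section{The spectrum for $q=1$}\label{spectrum}

From now on $q^{1/m}=1$. Then $\tau(P^\vee)$ acts trivially on $\C(T)$, so it acts on $E_{loc}$ by commuting $\C(T)$-linear operators.

\subsection{Branches}

Put
\[
\F=\C(T)^{W_0},\qquad B=\bigl(\C(T)\otimes\C[\tau(P^\vee)]\bigr)^{W_0}.
\]
By \eqref{loc} and Galois descent,
\begin{equation}\label{morita}
\HH_{loc}\simeq\mathrm{End}_{\F}(\C(T))\otimes_{\F}B .
\end{equation}
Hence the simple $\HH_{loc}$-modules $V_z$ are indexed by the maximal ideals $z$ of $B$.

\begin{defi}
A branch is a maximal ideal $z$ of $B$, and its degree is $[B/z:\F]=\dim_{\C(T)}V_z$. The spectrum of $E\in\cO$ is the formal sum
\[
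\Sigma(E)=\sum_z[E_{loc}:V_z]\,z .
\]
We write $\Sigma_J(N)=\Sigma(\HH\otimes_{H^J}N)$ for an $H^J$-module $N$, and $\Sigma(M)=\Sigma_{S_0}(M)$ for an $H$-module $M$.
\end{defi}

A branch is the same as an orbit, under $W_0$ and algebraic conjugation over $\C(T)$, of joint eigenvalues of the $\tau(\lambda)$. So $\Sigma(M)$ lists the joint eigenvalues of the matrices $C_{\tau(\lambda)}$ with their algebraic multiplicities.

By \eqref{cross} the ring $\C[T]^{W_0}$ is central in $\HH$. Applying $\delta$ shows that $\C[Y]^{W_0}$ is central too. For $f\in\C[T]^{W_0}$ the element $f(Y)$ therefore defines an element $h_f\in B$. These are the classical Ruijsenaars-Macdonald Hamiltonians.

For $\gamma\in T$ let $\fm_\gamma\subset\C[Y]^{W_0}$ be the corresponding maximal ideal. Put
\[
B_\gamma=B/\bigl(h_f-f(\gamma)\mid f\in\C[T]^{W_0}\bigr),
\]
and let $\cS_\gamma$ be the set of maximal ideals of $B_\gamma$. Let $M(\gamma)=H\otimes_{\C[Y]}\C_\gamma$ be the principal series module.

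\begin{prop}\label{duality}
We have $\dim_\F B_\gamma=\#W_0$. The multiplicity of $z$ in $\Sigma(M(\gamma))$ is the length of $B_\gamma$ at $z$.
\end{prop}

\begin{proof}
For generic $\gamma$ the intertwiners give $M(\gamma)\simeq M(w\gamma)$. The character of $M(\gamma)$ is regular in $\gamma$. So $M(\gamma)$ and $M(w\gamma)$ have the same composition factors for every $\gamma$.

The ring $\C[Y]$ is free of rank $\#W_0$ over its invariants \cite{St}. Hence $H/\fm_\gamma H$ has a filtration with $\#W_0$ subquotients of the form $M(w\gamma)$. Inducing to $\HH$ gives
\[
\Sigma(\HH/\fm_\gamma\HH)=\#W_0\cdot\Sigma(M(\gamma)).
\]
By \eqref{morita}, the localization of $\HH/\fm_\gamma\HH$ is the matrix algebra of size $\#W_0$ over $B_\gamma$. Both statements follow.
\end{proof}

\subsection{The generation theorem}

\begin{thm}\label{main}
Let $\gamma\in T$.\\
{\bf (a)} The free abelian group $\mathbb{Z}\cS_\gamma$ is generated by the spectra $\Sigma_J(N)$, where $J\subsetneq S$ and $N$ is an irreducible $H^J$-module with $\fm_\gamma N=0$.\\
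{\bf (b)} The spectrum $\Sigma(M(\gamma))$ is a single branch with multiplicity one if and only if the modules $H^J\otimes_{\C[Y]}\C_{w\gamma}$ are irreducible for all $J\subsetneq S$ and $w\in W_0$.
\end{thm}

\begin{proof}
{\bf (a)} The spectra in question lie in $\mathbb{Z}\cS_\gamma$ because $\fm_\gamma$ is central. Conversely, let $z\in\cS_\gamma$. Choose $0\neq v\in V_z$ and put $E=\HH v$. Then $E$ is a quotient of $\HH\otimes_H(H/\fm_\gamma H)$, so $E\in\cO$, and $E_{loc}=V_z$. Localizing the resolution of Theorem \ref{resolution} gives
\begin{equation}\label{alternating}
z=\sum_J(-1)^{n-\#J}\,\Sigma_J(E_J\otimes o_J),
\end{equation}
with $J$ running through the proper subsets of $S$ modulo $\Omega$. Each $E_J\subseteq E$ is finite dimensional and is killed by $\fm_\gamma$. Now pass to composition factors.

{\bf (b)} Each of the modules $H^J\otimes_{\C[Y]}\C_{w\gamma}$ has spectrum $\Sigma(M(\gamma))$. Every $N$ as in {\bf (a)} is a quotient of one of them. If they are all irreducible, then $\Sigma(M(\gamma))$ generates $\mathbb{Z}\cS_\gamma$, so it is a single branch. If one of them is reducible, then $\Sigma(M(\gamma))$ is a sum of two nonzero spectra, by Corollary \ref{rank}.
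\end{proof}

\begin{rema}
By \eqref{alternating}, the characteristic polynomial of $\tau(\lambda)$ on any branch is an alternating product of characteristic polynomials of parahoric quantum affine KZ systems.
\end{rema}

\subsection{Type A}

Let $Z_0=\mathrm{Hom}(P^\vee/Q^\vee,\C^\times)\subset T$. For $\zeta\in Z_0$ let $\theta_\zeta$ be the automorphism of $\HH$ which fixes $H$ and sends $e^\lambda$ to $\zeta^\lambda e^\lambda$. On $\HH_{loc}$ it fixes $W$ and acts on $\C(T)$ by translation. So $Z_0$ permutes $\cS_\gamma$, and it fixes $\Sigma(M)$ for every $H$-module $M$. Passing to $Z_0$-orbits amounts to working over $\C(T/Z_0)$, which already contains the entries of the matrices \eqref{cocycle}.

\begin{thm}\label{typeA}
Let $R_0$ be of type $A_n$, let $k^2\neq1$ and let $\gamma\in T$. The spectra $\Sigma(L)$ of the irreducible $H$-modules $L$ with central character $W_0\gamma$ form a basis of $(\mathbb{Q}\cS_\gamma)^{Z_0}$. In particular, the number of these modules equals $\#(\cS_\gamma/Z_0)$.
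\end{thm}

\begin{proof}
We first show that these spectra span. The algebra $\HH$ is graded by $\Omega\simeq P^\vee/Q^\vee$, with $H_S\C[T]$ in degree zero. The automorphism $\delta^{-1}\theta_\zeta\delta$ fixes $A$. It multiplies $\iota(Y^{-\lambda})$, which has degree $\lambda$, by $\zeta^\lambda$. So it multiplies each homogeneous component by the value of $\zeta$ on its degree.

Let $N$ be a finite dimensional $A_J$-module. The sum of all $Z_0$-twists of $\HH\otimes_{A_J}N$ is $\HH\otimes_{A_J}(N\otimes\C[\Omega])$. This is a direct sum of copies of $\HH\otimes_{H_J\C[T]}N$. In type A the group $\Omega$ is transitive on $S$. So $H_J\C[T]$ is conjugate, by some $T_\omega$, to a subalgebra of $A$. The sum of the twists is therefore induced from a finite dimensional $A$-module. By Theorem \ref{main}{\bf (a)}, the $\Sigma(L)$ span $(\mathbb{Q}\cS_\gamma)^{Z_0}$.

For the independence, let $\lambda\in P^\vee$ be dominant, and expand $C_{\tau(\lambda)}$ by \eqref{cocycle} along a reduced expression. Apart from some $T_\omega$, its factors are
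\[
\frac{T_j^{-1}-e^bT_j}{k^{-1}-ke^b},
\]
where $b$ is an affine root with negative gradient. If $t^{\alpha_i^\vee}\to0$ for all $i$, each factor tends to $k^{-1}T_j$. Hence $C_{\tau(\lambda)}(t)$ tends to $k^{-l(\tau(\lambda))}Y^\lambda$.

The trace of $C_{\tau(\lambda)}$ on $M$ is an additive function of $\Sigma(M)$. So a linear relation among the $\Sigma(L)$ gives the same relation among the traces of the $Y^\lambda$, hence among the formal characters of the modules $L$. For $k^2\neq1$ the formal characters of the irreducible modules of an affine Hecke algebra of type A are linearly independent \cite{Gr}. The relation is therefore trivial.
\end{proof}

\subsection{Regular and nonresonant central characters}

We return to arbitrary root systems. Put
\[
R_\gamma=\{\alpha\in R_0\mid\gamma^{\alpha^\vee}=1\},\qquad
R_\gamma^{res}=\{\alpha\in R_0\mid\gamma^{\alpha^\vee}=k_{\alpha^\vee}^{\pm2}\}.
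\]
Let $Q_\gamma^\vee$ be the lattice spanned by the coroots of $R_\gamma$. By Steinberg's theorem the stabilizer $W_\gamma$ of $\gamma$ in $W_0$ is the Weyl group of $R_\gamma$. We call $\gamma$ \emph{regular} if $R_\gamma=\emptyset$, and \emph{nonresonant} if $R_\gamma^{res}=\emptyset$.

We need the following known fact \cite{KK,BFM,Gi}. Let $G$ be a connected complex reductive group with Cartan subalgebra $\mathfrak{t}$ and Weyl group $W_G$. Its extended affine Weyl group acts on $\C[\mathfrak{t}]$ through $W_G$. The affine nil-Hecke algebra of $G$ is generated by this group, by $\C[\mathfrak{t}]$, and by the elements $\alpha^{-1}(s_{r+\alpha}-1)$. It is a matrix algebra over the $G$-equivariant homology ring of the affine Grassmannian. Modulo the $W_G$-invariants of positive degree, it becomes a matrix algebra over the ordinary homology ring. The latter is the tensor product of $\C[\pi_1(G)]$ with a polynomial ring.

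\begin{thm}\label{extreme}
{\bf (a)} Let $\gamma$ be regular. Then $L\mapsto\Sigma(L)$ is a bijection from the irreducible $H$-modules with central character $W_0\gamma$ onto $\cS_\gamma$. Their number is the number of regions cut out by the hyperplanes $\alpha^\perp$ ($\alpha\in R_\gamma^{res}$).\\
{\bf (b)} Let $\gamma$ be nonresonant. Then $\Sigma(M(\gamma))$ is multiplicity free, and $\#\cS_\gamma$ is the order of the torsion subgroup of $P^\vee/Q_\gamma^\vee$.
\end{thm}

\begin{proof}
We complete as in Lusztig \cite{L}. Put $\eta=\gamma^{-1}$ and $\mathfrak{n}=\delta^{-1}(\fm_\gamma)\subset\C[T]^{W_0}$. The algebra $\overline{\HH}=\HH/\mathfrak{n}\HH$ is finite and free over the central subring $\delta^{-1}(\C[T]^{W_0})$. Tensoring with the fraction field of this subring gives the matrix algebra of size $\#W_0$ over $B_\gamma$.

Let $O=\bigoplus_{\eta'\in W_0\eta}O_{\eta'}$ be the $\mathfrak{n}$-adic completion of $\C[T]$, with idempotents $\epsilon_{\eta'}$, and put $\epsilon=\epsilon_\eta$. By \eqref{loc}, the algebra $\widehat{\HH}=O\otimes_{\C[T]}\HH$ embeds in $\mathrm{Frac}(O)\#W$. Its quotient by $\mathfrak{n}$ is $\overline{\HH}$.

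{\bf (a)} All $1-e^a$ are units in $O$, and
\[
\phi_j:=u_{a_j}s_j=(1-e^{a_j})(T_j-k_j)+u_{a_j}.
\]
Multiplying along reduced expressions gives an $O$-basis $\phi_w=(\prod_bu_b)w$ of $\widehat{\HH}$. Here $b$ runs through the positive affine roots with $w^{-1}b$ negative. Only translations fix $\eta$. After removing unit factors we find that $\epsilon\widehat{\HH}\epsilon$ has the $O_\eta$-basis
\[
r_\lambda=\epsilon\prod_{\alpha\in R_0:\ u_{\alpha^\vee}(\eta)=0}u_{\alpha^\vee}^{\max(0,-\langle\lambda,\alpha\rangle)}\,\tau(\lambda),\qquad\lambda\in P^\vee .
\]
In $\epsilon\overline{\HH}\epsilon$ we thus have $r_\lambda r_\mu=r_{\lambda+\mu}$ if $\lambda$ and $\mu$ lie in a common closed region, and $r_\lambda r_\mu=0$ otherwise. This ring is commutative and reduced, with one minimal prime for each region.

The same holds for each of the $\#W_0$ orthogonal idempotents $\epsilon_{\eta'}$. Their corner rings are commutative, so in the matrix algebra over $B_\gamma$ they have rank at most one at every point. Their sum is $1$, so they all have rank one. Hence $B_\gamma$ is the total fraction ring of $\epsilon\overline{\HH}\epsilon$. By Proposition \ref{duality}, $\Sigma(M(\gamma))$ is multiplicity free, with one branch for each region.

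Every irreducible module $L$ with this central character occurs in $M(\gamma)$, and $\Sigma(L)\neq0$. It remains to see that there are at least as many such modules as regions (this goes back to Rodier \cite{Ro}). Suppose that the weights $v^{-1}\eta$ and $wv^{-1}\eta$ ($v,w\in W_0$) occur in the same irreducible $A$-module. Then
\[
\phi_{w^{-1}}\phi_w=\prod_{\alpha>0,\ w\alpha<0}u_{\alpha^\vee}u_{-\alpha^\vee}
\]
does not vanish at $v^{-1}\eta$. This means that the Weyl chambers of $v$ and $vw^{-1}$ lie in the same region. Each point of $W_0\eta$ is a weight of some irreducible module, so the claim follows.

{\bf (b)} Now all $u_a$ are units in $O$. By \eqref{loc}, $\widehat{\HH}$ is generated by $O$, $W$ and the elements $\partial_a=(1-e^a)^{-1}(s_a-1)$. The idempotents $\epsilon_{\eta'}$ are conjugate under $W_0$. So $\widehat{\HH}$ is a matrix algebra over $\epsilon\widehat{\HH}\epsilon$.

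If $e^a(\eta')\neq1$ then $\epsilon_{\eta'}\partial_a\in O\#W$. If $e^a(\eta')=1$ then $\partial_a$ commutes with $\epsilon_{\eta'}$. Inserting idempotents between generators, we see that $\epsilon\widehat{\HH}\epsilon$ is generated by $O_\eta$, by $W_\gamma\ltimes\tau(P^\vee)$, and by the $\partial_a$ with $e^a(\eta)=1$. In logarithmic coordinates at $\eta$, the function $1-e^a$ for such $a$ is a unit times the gradient of $a$.

Hence $\epsilon\widehat{\HH}\epsilon$ is the affine nil-Hecke algebra of the group $G$ with roots $R_\gamma$ and cocharacter lattice $P^\vee$, with $\C[\mathfrak{t}]$ replaced by its completion at the origin. The ideal $\mathfrak{n}$ generates the maximal ideal of $O_\eta^{W_\gamma}$, and $\pi_1(G)=P^\vee/Q_\gamma^\vee$. By the fact recalled above, $\overline{\HH}$ is a matrix algebra over the tensor product of $\C[P^\vee/Q_\gamma^\vee]$ with a polynomial ring. This ring is a product of domains, one for each character of the torsion subgroup. Its total fraction ring is $B_\gamma$, and Proposition \ref{duality} completes the proof.
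\end{proof}

\begin{cor}\label{criterion}
The spectrum $\Sigma(M(\gamma))$ is a single branch with multiplicity one if and only if $\gamma$ is nonresonant and $P^\vee/Q_\gamma^\vee$ is torsion free.
\end{cor}

\begin{proof}
If $\gamma$ is resonant, then $(w\gamma)^{\alpha_i^\vee}=k_i^2$ for some $w\in W_0$ and $i\in S_0$. In that case $M(w\gamma)$ has a quotient of half its dimension, induced from a character of a rank one standard parabolic subalgebra \cite[\S 2.4]{S}. So the spectrum splits. The nonresonant case is Theorem \ref{extreme}{\bf (b)}.
\end{proof}

\begin{eg}
Let $k$ be generic. In type $G_2$ there is a point $\gamma$ of order three with $R_\gamma$ of type $A_2$. In type $E_8$ there is a point of order six with $R_\gamma$ of type $A_1\times A_2\times A_5$. In both cases $Z_0$ is trivial, and $M(\gamma)$ is irreducible by Kato's criterion \cite{Ka}. The lattices $Q_\gamma^\vee$ have index three and six in $P^\vee$, so the spectra have three and six branches. Thus Theorem \ref{typeA} does not extend to all root systems, and the subalgebras $H^J$ with $J\neq S_0$ cannot be omitted from Theorem \ref{main}.
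\end{eg}

\end{document}
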